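# On sparse hard sets over the real and complex numbers: Mahaney's theorem in codimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether a sparse set, that is, a set of polylogarithmic dimension, can be NP-hard in the Blum–Shub–Smale model over $\mathbb R$ or $\mathbb C$. We prove that Mahaney's theorem holds in codimension one. If a set of dimension $n^{o(1)}$ is NP-hard, then every irreducible hypersurface defined in NP satisfies a nontrivial equation of polynomial circuit size. It follows that there are no sparse NP-hard sets over either field, unless the $\tau$-conjecture is false and factorials are ultimately easy. These results hold for arbitrary sets under many-one reductions and for Borel sets under Turing reductions. We also show that no relativizing argument can strengthen the conclusion to $\mathrm P_{\mathbb R}=\mathrm{NP}_{\mathbb R}$, and that over the reals with addition and order a sparse many-one complete set exists.

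## 1. Introduction

Mahaney's theorem [15] states that a language with polynomially many words of each length is not NP-hard unless $\mathrm P=\mathrm{NP}$. This paper concerns its counterpart in the model of Blum, Shub and Smale [5, 6]. The question originates in work of Cucker, Koiran and Matamala [10], who measure sparseness by dimension.

**Problem 1.1.** Is there a sparse NP-hard set over $\mathbb R$ or over $\mathbb C$?

Let $K$ be $\mathbb R$ or $\mathbb C$, and let $K^\infty$ be the disjoint union of the spaces $K^n$. Machines over $K$ perform the four arithmetic operations at unit cost and may use finitely many constants from $K$. They branch on signs over $\mathbb R$ and on equalities over $\mathbb C$.

For $S\subset K^\infty$, put $S_n=S\cap K^n$ and let $\delta_S(n)$ be the dimension of the Zariski closure of $S_n$, with $\delta_S(n)=0$ if $S_n=\emptyset$. The set $S$ is *sparse* if $\delta_S(n)\le(\log n)^{O(1)}$. Every subset of $\{0,1\}^*$ is sparse in this sense, so the counting arguments behind Mahaney's theorem do not apply.

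If $\mathrm P_K=\mathrm{NP}_K$, then $\{0\}$ is $\mathrm{NP}_K$-hard. An unconditional negative answer to Problem 1.1 would therefore separate these classes. The standard sufficient conditions for $\mathrm P_{\mathbb C}\ne\mathrm{NP}_{\mathbb C}$ are due to Shub and Smale [17]. Let $\tau(f)$ be the least number of additions, subtractions and multiplications needed to compute an integer polynomial $f$ from the variables and the constant $1$.

- The *$\tau$-conjecture* asserts that a nonzero $f\in\mathbb Z[X]$ has at most $(1+\tau(f))^{O(1)}$ integer roots.
- Factorials are *ultimately easy* if there are nonzero integers $m_k$ with $\tau(m_k\,k!)\le(\log k)^{O(1)}$. The second condition is that this fails.

**Contribution.** We draw consequences from the following hypothesis, which holds in particular if some sparse set is $\mathrm{NP}_K$-hard under many-one reductions.

**Hypothesis $(\mathrm H_K)$.** There is a set $S\subset K^\infty$ with $\delta_S(n)\le n^{o(1)}$ that satisfies one of the following conditions.

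1. Every problem in $\mathrm{NP}_K$ is decided by a polynomial-time machine with oracle $S$ that makes $O(N^{1-\eta})$ queries on inputs of size $N$, for some $\eta>0$.
2. Every $S_n$ is a Borel set, and every problem in $\mathrm{NP}_K$ is decided by a polynomial-time machine with oracle $S$.

Condition 2 covers sparse Turing-complete sets, since their slices are semi-algebraic or constructible. The bound $n^{o(1)}$ is the natural limit, because padding gives complete sets of dimension $O(n^\epsilon)$ for every $\epsilon>0$.

A machine without an oracle that decides a hypersurface must test a polynomial vanishing on it. This is how consequences of $\mathrm P_K=\mathrm{NP}_K$ are usually derived. The argument breaks down in the presence of a sparse oracle.

**Example 1.1.** Let $C_n\subset K^2$ be arbitrary algebraic curves. The hypersurfaces $C_n\times K^{n-2}$ reduce to the sparse set with slices $C_n\times\{0\}^{n-2}$. The reduction performs no arithmetic, however complicated the curves are.

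Our main result shows that the conclusion of that argument nevertheless survives.

**Theorem 1.1.** *Assume $(\mathrm H_K)$. Let $A\in\mathrm{NP}_K$ be such that no $A_n$ is Zariski dense in $K^n$. Then there are a finite tuple $\alpha$ of elements of $K$ and a constant $c$ with the following property. For every $n\ge2$ and every irreducible component $Y$ of dimension $n-1$ of the Zariski closure of $A_n$, some nonzero polynomial vanishing on $Y$ can be computed from $1$, $\alpha$ and the variables with at most $n^c$ additions, subtractions and multiplications.*

The proof hides one coordinate of $Y$ as a root of a generic univariate polynomial. An oracle query of small dimension is constant along several vector fields. If the query helps to recognize the resulting hypersurface, one of these fields supplies a second polynomial with the same root. A resultant then gives the required equation.

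This answers Problem 1.1 under either condition of Shub and Smale.

**Theorem 1.2.** *If $(\mathrm H_{\mathbb R})$ or $(\mathrm H_{\mathbb C})$ holds, then*

1. *the $\tau$-conjecture is false;*
2. *factorials are ultimately easy;*
3. *for some integer $c$, there are Boolean circuits of size $\ell^{O(1)}$ that factor $pq$ for every prime $p\le2^\ell$ and all but a fraction $2^{-\ell}$ of the primes $q$ with $\ell^c$ bits, when $\ell$ is large.*

We do not prove that $(\mathrm H_K)$ implies $\mathrm P_K=\mathrm{NP}_K$. The next two theorems show what such a proof over $\mathbb R$ would have to overcome.

**Theorem 1.3.** *Over $(\mathbb R,+,-,\le)$, Boolean satisfiability is NP-complete under many-one reductions. In particular, this structure has a many-one complete set of dimension zero.*

**Theorem 1.4.** *There is an oracle $O\subset\mathbb R^\infty$ such that $\mathrm P_{\mathbb R}^O\neq\mathrm{NP}_{\mathbb R}^O$, while some set of dimension zero is complete for $\mathrm{NP}_{\mathbb R}^O$ under polynomial-time many-one reductions with access to $O$.*

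By contrast, the classical proof of Mahaney's theorem relativizes.

**Related work.** The earlier results for NP known to us restrict the machine model.

- Cucker, Koiran and Matamala [10] proved that there are no sparse NP-hard sets over the reals with addition and equality.
- Fournier [11] studied Turing reductions in the additive models. With order tests, a sparse Turing-complete set exists by the point location algorithm of Fournier and Koiran [12], which uses a Boolean NP oracle. Theorem 1.3 dispenses with that oracle by running the preprocessing algorithm of Frank and Tardos [13] on real inputs.
- Cucker and Grigoriev [9] excluded sparse NP-hard sets in Koiran's weak model, where polynomial-time machines compute only functions of polynomial degree.
- Further results on Turing reductions are in [8].

Following a generic point of a hypersurface through a computation is a standard technique [5, 9, 17]. The complexity of nonzero multiples was studied by Shub and Smale [17] and Malajovich [16]. Section 3.4 uses the usual elimination of constants [5, Chapter 7] and the well-known passage from multiples of factorials to factoring. The proof of Theorem 1.4 adapts the coding and diagonalization of Baker, Gill and Solovay [1].

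**Organization of the paper.** Section 2 collects the facts we use. Section 3 constructs the hypersurface with a hidden coordinate, analyzes queries of small dimension, and proves Theorems 1.1 and 1.2. Section 4 proves Theorems 1.3 and 1.4. Section 5 discusses the remaining questions.

## 2. Background

### 2.1. Algebraic geometry and category

Topological terms refer to the Euclidean topology unless the Zariski topology is named. We call a set *definable* if it is semi-algebraic ($K=\mathbb R$) or constructible ($K=\mathbb C$). The slices of a set in $\mathrm{NP}_K$ are definable. A definable set with empty interior is nowhere dense. A definable set whose Zariski closure has dimension $k$ contains a $K$-analytic submanifold of dimension $k$, and none of larger dimension. See [7, Sections 2.8 and 2.9] for the real case.

A Borel set differs from an open set by a meager set. Under a continuous open map, the preimage of a dense set is dense and the preimage of a meager set is meager.

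A *sign cell* of a finite family of real polynomials is a maximal nonempty set on which every member has constant sign.

**Proposition 2.1** ([2, Theorems 7.30 and 14.16]). *Let $s,d\ge2$. A family of at most $s$ polynomials of degree at most $d$ in $k$ real variables has $(sd)^{O(k)}$ sign cells. A coordinate projection of a union of these cells is a union of sign cells of a family of $(sd)^{O(k^2)}$ polynomials of degree $d^{O(k)}$.*

### 2.2. Straight-line programs and computation paths

For a fixed tuple $\alpha$ of constants, let $L(g)$ be the least number of ring operations needed to compute $g$ from $1$, $\alpha$ and the variables. We call $L(g)$ the *cost* of $g$. The following facts are standard.

- We have $\deg g\le2^{L(g)}$, and each partial derivative of $g$ has cost $O(L(g)+1)$.
- An $r\times r$ determinant can be computed from its entries with $r^{O(1)}$ ring operations [3].
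- An integer with $b$ bits has cost $O(b)$.
- A nonzero polynomial of degree $d$ vanishes on at most a fraction $d/B$ of a grid $\{1,\dots,B\}^k$.

Consider an oracle machine with constants $\alpha$ that runs for at most $T\ge N$ steps on inputs of size $N$. A *path* records the outcomes of the tests and queries. There are finitely many paths, and each query has length at most $T$.

Along a path, we represent each register by a numerator and a denominator, updated by the rules for fractions without cancellation. These are polynomials in the input of cost $O(T)$. The denominators are nonzero at every input that follows the path. In particular, each query on a path is a rational map of the input.

### 2.3. Additive machines and Diophantine approximation

Additive machines use only addition, subtraction, order tests and finitely many real constants. They simulate Turing machines with polynomial overhead.

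**Proposition 2.2** (Koiran [14]). *Every problem in NP over $(\mathbb R,+,-,\le)$ has a polynomial-time additive verifier whose witnesses are Boolean strings.*

**Proposition 2.3** (Lenstra, Lenstra and Lovász [4, Proposition 1.39]). *Given $r\in\mathbb Q^n$ and a rational $\epsilon\in(0,1)$, one can find in polynomial time $v\in\mathbb Z^n$ and an integer $q$ with $1\le q\le2^{n^2}\epsilon^{-n}$ and $\|qr-v\|_\infty\le\epsilon$.*

## 3. On the power of sparse oracles

Throughout Sections 3.1–3.3, $A$ and $Y$ are as in Theorem 1.1.

### 3.1. A hypersurface with a hidden coordinate

We identify $x=(x_0,\dots,x_D)$ with the polynomial $x(Z)=\sum_jx_jZ^j$. For $t\in K^{n-1}$ and $a\in K$, let $\iota_i(a,t)\in K^n$ be obtained by inserting $a$ into $t$ at position $i$. Define

$$
\tilde A=\big\{(n,i,x,t)\ \big|\ \exists a\in K:\ x(a)=0\ \text{ and }\ \iota_i(a,t)\in A_n\big\},
$$

where $1\le i\le n$, $t\in K^{n-1}$, $x\in K^{D+1}$ and $D\ge2$. Then $\tilde A\in\mathrm{NP}_K$, and the size of an input is $N=n+D+2$.

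The definable set $A_n\cap Y$ is Zariski dense in $Y$. It therefore contains an analytic graph

$$
\Gamma=\{\iota_i(a(t),t)\mid t\in U\},
$$

for some index $i$, some open ball $U\subset K^{n-1}$ and some $K$-analytic function $a:U\to K$. Since $Y$ is irreducible of dimension $n-1$, the set $\Gamma$ is Zariski dense in $Y$.

Fix this $i$ and some $D\ge2$, and put

$$
X=\{(x,t)\mid(n,i,x,t)\in\tilde A\},\qquad
H=\{(x,t)\in K^{D+1}\times U\mid x(a(t))=0\}.
$$

Then $H\subset X$. Solving for $x_0$ shows that $H$ is a connected analytic hypersurface, parametrized by $K^D\times U$. A polynomial therefore either vanishes on $H$ or is nonzero on a dense open subset of $H$. An *equation of $H$* is a nonzero polynomial in $K[x,t]$ that vanishes on $H$.

**Lemma 3.1.** *The set $X$ is nowhere dense.*

*Proof.* Let $P\ne0$ vanish on $A_n$. For $t$ outside a proper algebraic subset, $P(\iota_i(Z,t))$ is a nonzero polynomial in $Z$. The fiber of $X$ over such a $t$ is a finite union of hyperplanes. Hence the definable set $X$ has empty interior. ∎

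**Lemma 3.2.** *If $g$ is an equation of $H$, then some nonzero polynomial of cost $O(D(L(g)+1))$ vanishes on $Y$.*

*Proof.* Let $\xi(b,y)$ be the coefficient vector of

$$(Z-b)(y_0+y_1Z+\dots+y_{D-1}Z^{D-1}).$$

The image of $\xi$ contains the polynomials of degree $D$ with $D$ distinct roots in $K$, and these form a nonempty open set. Hence $g(\xi(b,y),t)$ is a nonzero polynomial, of degree at most $2^{L(g)+1}$.

Substitute for $y$ integers with $O(L(g)+1)$ bits so that the resulting polynomial $G(b,t)$ is nonzero. It has the stated cost. For $t\in U$ we have $(\xi(a(t),y),t)\in H$, so $G(a(t),t)=0$. With $b$ as the $i$-th coordinate, $G$ vanishes on $\Gamma$ and hence on $Y$. ∎

### 3.2. Queries of small dimension

The following lemma is the core of the argument.

**Lemma 3.3.** *Let $\varphi=(p_1/q_1,\dots,p_m/q_m)$, where $p_l,q_l\in K[x,t]$ have cost at most $\lambda$ and no $q_l$ vanishes identically on $H$. Let $H^\circ$ be the part of $H$ where all $q_l$ are nonzero. Suppose that $\varphi(H^\circ)$ lies in an algebraic set of dimension at most $D-2$. Then one of the following holds.*

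1. *$H$ has an equation of cost $(\lambda+D)^{O(1)}$.*
2. *There is $v\in K[x,t]^{D+1}$ such that $\sum_jv_j\,\partial\varphi/\partial x_j=0$ and the function $\sum_jv_j(x,t)\,a(t)^j$ is not identically zero on $H$.*

*Proof.* Let $J$ be the $m\times(D+1)$ matrix with entries

$$J_{lj}=q_l\frac{\partial p_l}{\partial x_j}-p_l\frac{\partial q_l}{\partial x_j}.$$

It is obtained from $\partial\varphi/\partial x$ by multiplying row $l$ by $q_l^2$.

By the constant rank theorem, the differential of $\varphi|_{H^\circ}$ has rank at most $D-2$ everywhere. At $(x,t)\in H^\circ$, a vector $(w,0)$ is tangent to $H$ exactly when $w(a(t))=0$, and these $w$ form a hyperplane of $K^{D+1}$. Therefore

$$\operatorname{rank}J(x,t)\le D-1\qquad\text{for all }(x,t)\in H^\circ. \tag{3.1}$$

Let $r$ be the rank of $J$ over the field $K(x,t)$. If $r\ge D$, then by (3.1) a nonzero $r\times r$ minor of $J$ is an equation of $H$, and the first alternative holds.

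Suppose that $r\le D-1$. The kernel of $J$ over $K(x,t)$ has dimension at least two. By Cramer's rule, it has a basis of vectors whose entries are $0$ or, up to sign, $r\times r$ minors of $J$, where the empty minor is $1$. At least one basis vector $v$ is not a multiple of $x$ over $K(x,t)$.

Let $R\in K[x,t]$ be the Sylvester determinant of $x(Z)$ and $v(Z)$, both taken with formal degree $D$. Its cost is $(\lambda+D)^{O(1)}$. We claim that $R\neq0$.

The polynomial $x(Z)$ is monic and linear in $x_0$. It is thus irreducible in $K[x,t,Z]$ and, by Gauss's lemma, in $K(x,t)[Z]$. It has degree $D$ in $Z$, whereas $v(Z)$ has degree at most $D$ and is not a scalar multiple of it. The two polynomials are therefore coprime. As the leading coefficient $x_D$ is nonzero, $R\ne0$.

If $\sum_jv_j(x,t)a(t)^j$ vanishes identically on $H$, then at every point of $H$ the two polynomials have the common root $a(t)$. In that case $R$ is an equation of $H$. Otherwise the second alternative holds. ∎

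**Lemma 3.4.** *In the second alternative of Lemma 3.3, there is a dense open set $H_\varphi\subset H$ with the following property. Every $z\in H_\varphi$ has arbitrarily small connected open neighborhoods $W$ in $K^{D+1}\times U$, each with a continuous open map $\rho:W\to B$ onto an open subset $B$ of $H$, such that*

$$z\in B\subset W,\qquad \rho|_B=\mathrm{id},\qquad \varphi\circ\rho=\varphi\ \text{ on }W.$$

*Proof.* Let $H_\varphi$ be the part of $H^\circ$ where $\sum_jv_ja(t)^j\ne0$. It is dense and open by the identity theorem. On $H_\varphi$ the vector field $(v,0)$ is transversal to $H$.

Let $\Phi$ be its local flow, with time in $K$. By the inverse function theorem, $\Phi$ maps $B\times I$ homeomorphically onto an open set $W$, for any sufficiently small connected open neighborhood $B$ of $z$ in $H$ and any sufficiently small ball $I$ around $0$ in $K$. Let $\rho$ be the projection to $B$. The map $\varphi$ is constant along the flow, so $\varphi\circ\rho=\varphi$. ∎

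### 3.3. Elimination of the oracle

*Proof of Theorem 1.1.* Let $M$ be a machine with oracle $S$ that decides $\tilde A$, as provided by $(\mathrm H_K)$. Let $\alpha$ be its constants and $T=N^{O(1)}$ a bound on its running time. Write $V_m$ for the Zariski closure of $S_m$, and put

$$\delta=\max_{m\le T}\delta_S(m)\le N^{o(1)}.$$

Take $D=\max(n,D_0)$, so that $N\le2D+2$. For a large enough constant $D_0$, we have $\delta\le D-2$. Under condition 1 we can also ensure that

$$(\text{number of queries})\cdot\delta\le D-2. \tag{3.2}$$

Consider the paths followed by inputs $(n,i,x,t)$ with our fixed $n$, $i$ and $D$. Choose $\Lambda=n^{O(1)}$ at least as large as the cost of every numerator and denominator on these paths, and as the resulting bound in the first alternative of Lemma 3.3. By Lemma 3.2, it suffices to find an equation of $H$ of cost at most $\Lambda$. Suppose that there is none.

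Let $\Omega\subset K^{D+1}\times U$ be the open set where all numerators and denominators that are not identically zero are nonzero. Then $H\cap\Omega$ is dense in $H$, and every test has a locally constant outcome on $\Omega$.

Call a query map $\varphi$ of length $m$ *active* if $\varphi(H\cap\Omega)\subset V_m$. If $\varphi$ is not active, there is a polynomial $f$ vanishing on $V_m$ such that the numerator of $f\circ\varphi$ does not vanish identically on $H$. For each inactive query, remove the zero set of such a numerator from $\Omega$. The set $H\cap\Omega$ remains dense in $H$, and inactive queries now receive the answer "no" throughout $\Omega$. Induction along a path gives the following statement.

> $(\ast)$ Let $z\in H\cap\Omega$, and let $z'$ lie in the same connected component of $\Omega$. If every active query on the path of $z$ receives the same answer at $z'$ as at $z$, then $z'$ follows that path. In particular, $z'\in X$.

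We now contradict Lemma 3.1 under each of the two conditions.

*Condition 1.* There are finitely many paths. Hence some path is followed by a set $E\subset H\cap\Omega$ that is dense in a nonempty open subset $B_0$ of $H\cap\Omega$. Let $\varphi$ be the concatenation of the active queries on this path, or a constant map if there are none.

By (3.2), $\varphi$ maps $H\cap\Omega$ into an algebraic set of dimension at most $D-2$. By continuity, the same holds on all of $H^\circ$. The first alternative of Lemma 3.3 is excluded, so Lemma 3.4 gives a map $\rho:W\to B$ with $W\subset\Omega$ and $B\subset B_0$.

By $(\ast)$, we have $\rho^{-1}(E\cap B)\subset X$. This set is dense in $W$, which contradicts Lemma 3.1.

*Condition 2.* Apply Lemmas 3.3 and 3.4 to each active query $\varphi$ separately. Cover $H_\varphi$ by countably many sets $B$ as in Lemma 3.4.

In each such $B$, the set $E=\{z\in B\mid\varphi(z)\in S\}$ is Borel. It differs by a meager set from an open set $O_1\subset B$. Put $O_0=B\setminus\overline{O_1}$. Every $z\in B$ outside a meager set lies in $O_1\cap E$ or in $O_0\setminus E$. If such a $z$ lies in $O_e$, then $\varphi$ receives the same answer as at $z$ on a comeager subset of the neighborhood $\rho^{-1}(O_e)$ of $z$.

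By Baire's theorem, some $z\in H\cap\Omega$ lies in every $H_\varphi$ and avoids all the exceptional meager sets. By $(\ast)$, the set $X$ is comeager in a neighborhood of $z$. This again contradicts Lemma 3.1. ∎

### 3.4. Integer roots and factorials

Over $\mathbb R$, different components of a hypersurface may be recognized on different paths. We therefore use a single irreducible hypersurface that splits into exponentially many hyperplanes after a substitution.

**Proposition 3.5.** *Assume $(\mathrm H_K)$. There are nonzero polynomials $F_n\in\mathbb Z[b,s_1,\dots,s_n]$ with $\tau(F_n)=n^{O(1)}$ that are divisible by $b-\varepsilon\cdot s$ for every $\varepsilon\in\{-1,1\}^n$.*

*Proof.* Let

$$A_{n+1}=\{(s_1+\dots+s_n,\ s_1^2,\dots,s_n^2)\mid s\in K^n\}.$$

Then $A\in\mathrm{NP}_K$. The set $A_{n+1}$ is the image of $K^n$ under a polynomial map with finite fibers, so its Zariski closure is irreducible of dimension $n$. Theorem 1.1 gives a nonzero polynomial $G$ of cost $n^{O(1)}$ that vanishes on it.

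The polynomial $G^*(b,s)=G(b,s_1^2,\dots,s_n^2)$ is nonzero and vanishes at $b=s_1+\dots+s_n$. It is even in each $s_j$, so it vanishes at $b=\varepsilon\cdot s$ for every $\varepsilon$.

It remains to remove the constants $\alpha$. Let $u$ be a transcendence basis of $\mathbb Q(\alpha)$, and let $e_1,\dots,e_r$ be a basis of $\mathbb Q(\alpha)$ over $\mathbb Q(u)$. Write $G^*=\sum_jG_je_j$ with $G_j\in\mathbb Q(u)[b,s]$. Each $G_j$ vanishes at $b=\varepsilon\cdot s$, and some $G_j$ is nonzero.

A ring operation can be simulated by $O(1)$ operations on these coordinates, using a fixed finite set of constants from $\mathbb Q(u)$. Treat $u$ as variables and keep numerators and denominators separately. This computes a nonzero $\mathbb Z[u]$-multiple of $G_j$ in $\mathbb Z[u,b,s]$ with $n^{O(1)}$ operations. Substituting suitable integers with $n^{O(1)}$ bits for $u$ gives a nonzero $F_n$. Since $b-\varepsilon\cdot s$ is monic in $b$, it divides $F_n$ in $\mathbb Z[b,s]$. ∎

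*Proof of Theorem 1.2.* (1) Take a nonzero coefficient of $F_n$ as a polynomial in $b$, and multiply it by all the forms $(\varepsilon-\varepsilon')\cdot s$ with $\varepsilon\ne\varepsilon'$. The product is nonzero and has degree at most $2^{\tau(F_n)}+4^n$. It is therefore nonzero at an integer point $s$ with $n^{O(1)}$ bits. At this point, $F_n(b,s)\in\mathbb Z[b]$ is nonzero, has at least $2^n$ distinct integer roots, and is computed with $n^{O(1)}$ operations.

(2) Given $k\ge2$, put

$$n=\lceil2\log_2k\rceil+2,\qquad B=2^{\tau(F_n)+2}+4(n+1)k^2.$$

Choose $(b,s)$ uniformly from $\{1,\dots,B\}^{n+1}$. Then $F_n(b,s)=0$ with probability at most $1/4$.

Let $p\le k$ be an odd prime. The $2^n$ forms $b-\varepsilon\cdot s$ are pairwise linearly independent modulo $p$. At a uniform point of $\mathbb F_p^{n+1}$, their values are therefore uniform and pairwise independent. By Chebyshev's inequality, the probability that none of them vanishes is at most $p/2^n$.

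The residues of our random point are within statistical distance $(n+1)p/B$ of uniform. Hence the probability that some odd prime $p\le k$ fails to divide $F_n(b,s)$ is at most

$$\frac{k^2}{2^n}+\frac{(n+1)k^2}{B}\le\frac12 .$$

For some choice of $(b,s)$, the integer $M_k=2F_n(b,s)$ is thus nonzero and divisible by every prime up to $k$. Moreover, $\tau(M_k)\le(\log k)^{O(1)}$. Every prime occurs in $k!$ with exponent at most $k$, so squaring $M_k$ a total of $\lceil\log_2k\rceil$ times gives a nonzero multiple of $k!$.

(3) Take $k=2^\ell$, and choose an integer $c$ with $\tau(M_k)\le\ell^{c-1}$ for large $\ell$. Then $|M_k|\le2^{2^{\ell^{c-1}}}$, so $M_k$ has at most $2^{\ell^{c-1}}$ prime divisors. For large $\ell$, these form a fraction less than $2^{-\ell}$ of the primes with $\ell^c$ bits. For any other such prime $q$ and any prime $p\le k$, we have $\gcd(M_k,pq)=p$. A Boolean circuit of size $\ell^{O(1)}$ runs the program for $M_k$ modulo $pq$ and computes this greatest common divisor. ∎

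## 4. On the existence of sparse complete sets

### 4.1. Addition and order

The next lemma is the algorithm of Frank and Tardos [13]. We verify that an additive machine can execute it on real inputs.

**Lemma 4.1.** *Given $y\in\mathbb R^n$ and a positive integer $B$ in binary, an additive machine can compute, in time polynomial in $n+\log B$, the binary encoding of a vector $\bar y\in\mathbb Z^n$ such that*

$$\operatorname{sign}(b\cdot\bar y)=\operatorname{sign}(b\cdot y)\qquad\text{for all }b\in\mathbb Z^n\text{ with }\|b\|_1\le B.$$

*Proof.* An additive machine multiplies a real number by a binary integer in polynomial time, by doubling and adding. Put $\epsilon=1/(4B)$ and $Q=2^{n^2}\epsilon^{-n}$. If $y=0$, return $0$. Otherwise let $\mu=\|y\|_\infty$.

By binary search, comparing integer multiples of the $y_j$ and of $\mu$, compute the bits of a dyadic vector $r$ with $\|y/\mu-r\|_\infty\le\epsilon/Q$. Apply Proposition 2.3 to obtain $q$ and $v$, and compute

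$$y'=qy-\mu v.$$

Then $\|y'\|_\infty\le\mu/(2B)$ and $\|v\|_\infty\le Q$.

If $y_j\in\{0,\mu,-\mu\}$, then $y_j'/\mu$ is an integer of absolute value less than one, so $y'_j=0$. Thus $y'$ has strictly smaller support than $y$. For $\|b\|_1\le B$ we have

$$q\,b\cdot y=\mu\,b\cdot v+b\cdot y',\qquad|b\cdot y'|\le\mu/2.$$

Hence $b\cdot y$ has the sign of $b\cdot v$ if this integer is nonzero, and the sign of $b\cdot y'$ otherwise.

Repeat with $y'$ until the zero vector is reached. This gives vectors $v^1,\dots,v^l$ with $l\le n$. The sign of $b\cdot y$ is that of the first nonzero $b\cdot v^j$, and is zero if there is none. Since $|b\cdot v^j|\le BQ$, the vector $\bar y=\sum_j(BQ+1)^{l-j}v^j$ has the required property. ∎

*Proof of Theorem 1.3.* Satisfiability belongs to NP over $(\mathbb R,+,-,\le)$. Let $A$ be any problem in this class. By Proposition 2.2, it has a verifier with Boolean witnesses, constants $\alpha$ and polynomial running time $T$.

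On input $x$, every register of the verifier has the form $b\cdot y$, where $y=(1,\alpha,x)$ and $b$ is an integer vector with $\|b\|_1\le2^T$. Apply Lemma 4.1 with $B=2^T$. The first coordinate of $\bar y$ is positive, and dividing by it gives a rational vector $(1,\bar\alpha,\bar x)$. For every witness, the verifier follows the same path on $(\bar\alpha,\bar x)$ as on $(\alpha,x)$.

Whether some witness is accepted within $T$ steps on these rational data is a question in Boolean NP. Cook's theorem turns it into an instance of satisfiability. ∎

### 4.2. A relativized counterexample

The oracle will be the disjoint union of a set $\Pi\subset\mathbb R^\infty$ and a set $G\subset\{0,1\}^*$. We may assume that machines compare each entry with $0$ and $1$ before querying $G$. A path then determines the strings submitted to $G$.

A family of real polynomials has *weight* at most $w$ if it has at most $2^w$ members, each of degree at most $2^w$. A set has weight at most $w$ if it is a union of sign cells of such a family.

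**Lemma 4.2.** *Suppose that $\Pi_m$ has weight at most $m$ for all $m\le t$. For a constant-free machine run for $t$ steps on inputs of a fixed size, there is a family of weight $O(t)$ whose signs, together with the answers of $G$, determine the path.*

*Proof.* There are at most $3^t$ paths. On each path there are $O(t)$ relevant numerators and denominators, of degree at most $2^t$. Each query to $\Pi$ contributes at most $2^t$ further polynomials, whose degree is $2^{O(t)}$ after clearing denominators. ∎

*Proof of Theorem 1.4.* Fix a constant-free universal oracle verifier $\mathcal U$. For $t\ge2$ and $1\le n\le t$, say that $z\in\mathbb R^n$ is *$t$-accepted* if $\mathcal U$ accepts $(z,y)$ within $t$ steps for some $y\in\mathbb R^t$. Every problem in relativized NP reduces to this question with polynomially bounded $t$, by including the program and its constants in $z$.

*Construction of $\Pi$.* Suppose that the sets $\Pi_m$ with $m\le t$ have been defined and have weight at most $m$. For an accepting path $\pi$ of $\mathcal U$, consider the pairs $(z,y)$ that follow $\pi$ when $G$ answers as recorded in $\pi$. Let $X_\pi\subset\mathbb R^n$ be the projection of this set. It does not depend on $G$. A point is $t$-accepted exactly when it lies in $X_\pi$ for some $\pi$ consistent with $G$.

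By Lemma 4.2 and Proposition 2.1, all the sets $X_\pi$ are unions of sign cells of a single family of weight at most $t^\gamma$, which has at most $2^{t^\gamma}$ cells. Here $\gamma$ is an absolute positive integer. Give these cells distinct names in $\{0,1\}^{t^\gamma}$, and let $f_{n,t}(z)$ be the name of the cell containing $z$. For $1\le j\le t^\gamma$, put

$$m=t^{\gamma+3}+nt^\gamma+j,\qquad
\Pi_m=\{(z,z')\in\mathbb R^n\times\mathbb R^{m-n}\mid f_{n,t}(z)_j=1\}.$$

Distinct triples $(t,n,j)$ give distinct lengths $m>t$, and $\Pi_m$ has weight at most $t^\gamma\le m$. Leave all other slices empty. This defines $\Pi$ by induction on $t$.

For any $G$, let $S$ consist of the strings $1^n01^t0f_{n,t}(z)$ with $z$ $t$-accepted. Whether $z$ is $t$-accepted depends only on its name, which can be computed with $t^\gamma$ queries to $\Pi$. Hence $S$ is many-one hard for relativized NP. It also belongs to that class: guess $z$ and $y$, check the name of $z$, and run $\mathcal U$. Being Boolean, $S$ has dimension zero.

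*Construction of $G$.* The language

$$L_G=\{w\in\{0,1\}^*\mid wv\in G\text{ for some }v\in\{0,1\}^{|w|}\}$$

belongs to relativized NP. Enumerate the triples $(M,l,c)$, where $M$ is a constant-free deterministic machine whose first $l$ inputs $\alpha$ play the role of constants, and $c\ge1$ is an integer. At the stage for $(M,l,c)$, choose a large $n$ such that $G$ has not yet been fixed at length $2n$, and put $T=n^c$. Declare all undecided strings of lengths at most $T$, other than length $2n$, to be outside $G$.

For each $\alpha\in\mathbb R^l$, running $M$ for $T$ steps assigns to every $w\in\{0,1\}^n$ a decision tree that makes at most $T$ queries to $G$. Apply Lemma 4.2, substitute each of the $2^n$ strings $w$, and count sign cells in the $l$ variables $\alpha$. This shows that there are only $2^{O(lT)}$ such assignments.

Put $r=2T^2$ and fix distinct $w_1,\dots,w_r\in\{0,1\}^n$. Choose bits $\beta_j$ and strings $v_j\in\{0,1\}^n$ independently and uniformly. At length $2n$, let $G$ consist of the strings $w_jv_j$ with $\beta_j=1$.

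Fix one assignment and run its trees for $w_1,\dots,w_r$ in turn. Together they make at most $Q=rT$ queries. Say that $j$ is *hit* when $w_jv_j$ is queried. Conditional on all previous answers and hits, a query produces a new hit with probability at most $1/(2^n-Q)$. For large $n$, the probability of at least $r/2$ hits is therefore at most

$$\Big(\frac{Q}{2^n-Q}\Big)^{r/2}\le2^{-r/2}.$$

Conditional on all answers and hits, the bits $\beta_j$ whose indices were not hit remain independent and uniform. Hence the trees decide all the $w_j$ correctly with probability at most $2^{1-r/2}=2^{1-T^2}$.

For large $n$, a union bound over the $2^{O(lT)}$ assignments gives a choice of $G$ at length $2n$ on which $M$ fails for every $\alpha$. Fix $G$ up to length $\max(T,2n)$, and pass to the next stage. In the limit, no polynomial-time machine decides $L_G$, whatever its real constants. ∎

## 5. Concluding remarks and future research

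We have shown that a sparse NP-hard set has the same consequence for irreducible hypersurfaces as the equality $\mathrm P_K=\mathrm{NP}_K$. Under either hypothesis of Shub and Smale, such a set exists over neither $\mathbb R$ nor $\mathbb C$, even if its dimension is allowed to grow like $n^{o(1)}$. With addition and order alone, a sparse many-one complete set exists unconditionally. Whether $\mathrm P_K\ne\mathrm{NP}_K$ by itself excludes sparse hard sets remains open. By Theorem 1.4, a proof over $\mathbb R$ cannot relativize.

**Non-Borel oracles.** Theorem 1.1 does not cover unrestricted Turing reductions to non-Borel sets. This case is tied to a question about superpositions. Suppose that there were polynomially many polynomial-time computable maps $\varphi_j:K^n\to K$ such that every nonempty finite set contains a point that some $\varphi_j$ separates from all its other points. Then, for any $A_n\subset K^n$, every finite subsystem of

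$$\sum_j g_j(\varphi_j(z))=\mathbf 1_{A_n}(z)\pmod 2,\qquad z\in K^n,$$

would be triangular in the unknown values of the functions $g_j:K\to\mathbb F_2$. By compactness the whole system would be solvable, and every set would be Turing reducible to a set of dimension one. We do not know whether such maps exist.
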